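# A short proof of the polytope theorems for Horn's problem in PU(n,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marc-Zwecker proved that the solution set of the elliptic multiplicative Horn problem in $\mathrm{PU}(n,1)$ is a finite union of convex polytopes, and that for $n=2$ it consists of five explicit polytopes. We give short proofs of both theorems, using only linear algebra and the implicit function theorem. All five polytopes come from one fact: a Hermitian form on $\mathbb C^3$ has between $0$ and $3$ negative squares.

## 1. Results

Write $e(x)=e^{2\pi ix}$. Let $V=\mathbb C^{n,1}$, with form $\langle z,w\rangle=-z_0\bar w_0+z_1\bar w_1+\dots+z_n\bar w_n$. The elliptic conjugacy classes of $\mathrm{PU}(n,1)$ are represented by the matrices
$$E(\alpha)=\operatorname{diag}(e(\alpha_0),\dots,e(\alpha_n)),\qquad \alpha_0=0,\qquad \alpha\in T=\{1>\alpha_1\ge\dots\ge\alpha_n\ge0\}.$$
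The orthogonal complement of a negative vector is positive definite. So an element of $\mathrm U(n,1)$ is conjugate to $E(\alpha)$ exactly when it fixes a negative vector and has the same characteristic polynomial.

Let $\tau=(\alpha,\beta,\gamma)\in T^3$, and let $S$ be the sum of all its angles. For $r\in\mathbb R$, a *realization* of $(\tau,r)$ is a triple $A,B,C$ of $\mathrm U(n,1)$-conjugates of $E(\alpha),E(\beta),E(\gamma)$ with
$$ABC=e(r).$$
Horn's problem asks for the set $X$ of all $\tau$ that have a realization. Taking determinants shows that $(n+1)r-S$ is an integer. For $h\in\mathbb Z$ put
$$r_h=\frac{S+h}{n+1},\qquad X_h=\{\tau\in T^3:(\tau,r_h)\text{ has a realization}\}.$$
Then $X_h$ depends only on $h$ modulo $n+1$, and $X=\bigcup_hX_h$.

Fix $h$, and consider the following nonconstant affine functions of $\tau$:

- the differences $\alpha_j-\alpha_k$, $\beta_j-\beta_k$, $\gamma_j-\gamma_k$, for $0\le j<k\le n$;
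- for $m\in\mathbb Z$ and subsets $I_1,I_2,I_3\subset\{0,\dots,n\}$ of the same size $d\in\{1,\dots,n\}$, the function
$$\sum_{j\in I_1}\alpha_j+\sum_{j\in I_2}\beta_j+\sum_{j\in I_3}\gamma_j-d\,r_h-m.\tag{1}$$

Their zero sets are the *walls*. Only finitely many walls meet $T^3$. Prescribing the sign ($+$, $0$ or $-$) of each function therefore partitions $T^3$ into finitely many *faces*. Each face is a convex polytope, that is, a finite intersection of open or closed half-spaces.

**Theorem A.** *For every $n\ge1$, each $X_h$ is a union of faces. Hence $X$ is a finite union of convex polytopes.*

For $n=2$, put $\sigma_{jkl}=\alpha_j+\beta_k+\gamma_l$ and $T_+=\{\alpha\in T:\alpha_2>0\}$.

**Theorem B.** *Let $n=2$, $\tau\in T_+^3$, $h\in\{1,3,5\}$ and $r=r_h$. Then $\tau\in X_h$ if and only if one of the following holds:*
$$\max(\sigma_{122},\sigma_{212},\sigma_{221})\le r\le\min(1,\sigma_{111}),\tag{I}$$
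$$1+\sigma_{222}\le r\le\sigma_{111},\tag{II}$$
$$\max(3,1+\sigma_{222})\le r\le1+\min(\sigma_{211},\sigma_{121},\sigma_{112}).\tag{III}$$
*Case (I) forces $h=1$, and case (III) forces $h=5$.*

Put $H_{jkl}=3\sigma_{jkl}-S$. Using $0\le H_{111}+H_{222}=S\le6$ to discard two redundant inequalities, we obtain the five polytopes of [MZ], with angles divided by $2\pi$:

| Case | $h$ | Inequalities |
|---|---|---|
| (I) | 1 | $S\le2$ and $H_{122},H_{212},H_{221}\le1\le H_{111}$ |
| (II) | 1 | $H_{222}\le-2$ |
| (II) | 3 | $H_{222}\le0$ and $H_{111}\ge3$ |
| (II) | 5 | $H_{111}\ge5$ |
| (III) | 5 | $S\ge4$ and $H_{222}\le2\le H_{211},H_{121},H_{112}$ |

**Zero angles.** In [MZ] this description is stated on all of $T^3$, but zero angles have to be excluded. The trivial solution $\tau=0$ satisfies no row of the table. Conversely, $\alpha=(0,0)$, $\beta=\gamma=(\frac12,\frac14)$ satisfies the first row strictly. It is not a solution, because $A=1$ forces $\gamma=(\frac34,\frac12)$. Theorem A does include zero angles, and the appendix decides all such triples for $n=2$.

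### Previous work and what is new

The two polytope theorems are due to Marc-Zwecker [MZ], whose proofs are the only ones I know. They build on the method of walls and chambers of Falbel–Wentworth [FW1, FW2], Paupert [P] and Paupert–Will [PW].

For general $n$, the proof in [MZ] uses the Bestvina–Paulin compactness theorem and describes the reducible locus through Horn's problem for smaller groups. For $n=2$, it starts from the solutions for $\mathrm U(2)$ and $\mathrm{PU}(1,1)$, finds 27 reducible walls, and studies their intersections. It then decides 28 cells, using Paupert's local convexity theorem and an explicit irreducible triple of $3\times3$ matrices.

The simplifications here are as follows.

- For Theorem A we keep the open-and-closed argument, but apply it on every face, one irreducible summand at a time. The reducible locus never has to be determined, and no other case of Horn's problem is used. A Cauchy–Schwarz estimate replaces the Bestvina–Paulin theorem.
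- For Theorem B the classification of walls and cells disappears. One Hermitian form yields all the inequalities. The same form shows that every wall inside the five polytopes can be crossed.

The form is a sum of two Cayley transforms. Its signature is a version of Meyer's cocycle [M], studied for $\mathrm U(p,q)$ in [At, KPW]. For recent uses of Cayley transforms in the definite case, see [N, W]. No result from these papers is needed below.

## 2. Proof of Theorem A

Call a realization *split* if $V$ is an orthogonal sum of irreducible invariant subspaces.

**Lemma 1.** *If $(\tau,r)$ has a realization, then it has a split one.*

*Proof.* If every invariant subspace is nondegenerate, take orthogonal complements repeatedly.

Otherwise the radical of a degenerate invariant subspace is an invariant null line $L$. Only the $1$-eigenspace of $A$ can contain null vectors, and likewise for $B$ and $C$. So all three act trivially on $L$ and on $V/L^\perp$, and $e(r)=1$. The space $L^\perp/L$ is positive definite. Its orthogonal sum with $\mathbb C^{1,1}$, on which we let $A,B,C$ act trivially, is a split realization of $(\tau,r)$. ∎

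The next lemma is the classical submersion argument; compare [FW1, P].

**Lemma 2.** *Let $W$ be a nondegenerate Hermitian space, and let $A,B,C\in\mathrm U(W)$ act irreducibly with $ABC=e(r)$. Suppose that $(A',B',C',r')\in \mathrm U(W)^3\times\mathbb R$ is close enough to $(A,B,C,r)$, and that $\det(A'B'C')=e(r'\dim W)$. Then some $\mathrm U(W)$-conjugates of $A',B',C'$ have product $e(r')$.*

*Proof.* Consider the map
$$\mathrm U(W)^2\to\mathrm{SU}(W),\qquad(f,g)\mapsto e(-r')\,fA'f^{-1}gB'g^{-1}C'.$$
For the unperturbed data it sends $(1,1)$ to $1$. Its derivative there is, up to conjugation by $A$,
$$(Y_1,Y_2)\mapsto(A^{-1}Y_1A-Y_1)+(Y_2-BY_2B^{-1}).$$
The trace form is nondegenerate on $\mathfrak u(W)$ and on $\mathfrak{su}(W)$. An element of $\mathfrak{su}(W)$ orthogonal to the image commutes with $A$ and $B$, so it is zero by Schur's lemma. Thus the derivative is onto, and the implicit function theorem applies. ∎

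The proof of the third lemma is a linear version of the midpoint argument for groups acting on trees [Se].

**Lemma 3.** *Let $\tau_p\in X_h$ converge to $\tau\in T^3$. Suppose that every angle that vanishes at $\tau$ also vanishes at all $\tau_p$. Then $\tau\in X_h$.*

*Proof.* We first conjugate any realization into a fixed compact set. Choose $v$ with $Cv=v$ and $\langle v,v\rangle=-1$. Put $\rho=|\langle Bv,v\rangle|$. Choose $\zeta$ with $|\zeta|=1$ and $\zeta\langle Bv,v\rangle=-\rho$. Then
$$u=v+\zeta Bv\quad\text{satisfies}\quad\langle u,u\rangle=-2-2\rho.$$

The vectors $(B^{\pm1}-1)v$ are orthogonal to a negative fixed vector of $B$, so they lie in a positive definite subspace. Each has squared norm $-2-2\operatorname{Re}\langle Bv,v\rangle\le2\rho-2$. By Cauchy–Schwarz, $|\langle(B-1)^2v,v\rangle|\le2\rho-2$, so $|\langle B^2v,v\rangle|\le4\rho-1$. Hence
$$|\langle Bu,u\rangle|\le2\rho+1+|\langle B^2v,v\rangle|\le6\rho\le3|\langle u,u\rangle|.$$
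Since $Bv=e(r)A^{-1}v$, the same argument applies to $A^{-1}$ with the same vector $u$.

Conjugate so that $u$ is a multiple of the $0$-th basis vector. Then $|A_{00}|,|B_{00}|\le3$. Every entry of a matrix $g\in\mathrm U(n,1)$ has modulus at most $|g_{00}|$. So $A$ and $B$, and therefore $C$, lie in a fixed compact set.

We may thus assume that realizations $(A_p,B_p,C_p)$ of $(\tau_p,r_h(\tau_p))$ converge to a triple $(A,B,C)$. This triple has the required product and characteristic polynomials. By the hypothesis on the angles, for large $p$ the orthogonal projection onto $\ker(A_p-1)$ is
$$\Pi_p=\prod_{j:\ \alpha_j\ne0}\frac{A_p-e(\alpha_j^{(p)})}{1-e(\alpha_j^{(p)})},$$
and these projections converge. Their kernels are positive definite, so $\langle\Pi_pw,\Pi_pw\rangle\le\langle w,w\rangle$ for every $w$. If $w$ is negative, then $\lim\Pi_pw$ is a negative vector fixed by $A$. So $A$ is conjugate to $E(\alpha)$. The same argument applies to $B$ and $C$. ∎

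**Proof of Theorem A.** A face $F$ is connected, and $X_h\cap F$ is closed in $F$ by Lemma 3. We show that it is also open in $F$.

Take $\tau\in X_h\cap F$ and a split realization. For each of $A,B,C$, choose an orthogonal eigenbasis adapted to the splitting. Number its vectors $0,\dots,n$ according to their angles, giving the negative vector the number $0$. Each summand $W$ then determines three index sets $I_1,I_2,I_3$ of size $d=\dim W$. Taking determinants on $W$ gives
$$\sum_{I_1}\alpha_j+\sum_{I_2}\beta_j+\sum_{I_3}\gamma_j-d\,r_h\in\mathbb Z.$$
This relation holds throughout $F$: by (1) if $d\le n$, and by the definition of $r_h$ if $d=n+1$.

For $\tau'\in F$ near $\tau$, keep the three bases and replace the angles by those of $\tau'$. Applying Lemma 2 on each $W$ gives $\tau'\in X_h$. ∎

## 3. Theorem B: necessity

From now on $n=2$ and $\tau\in T_+^3$. Call $(x,y,z)\in\mathbb R^3$ *generic* if none of $x-\alpha_j$, $y-\beta_j$, $z-\gamma_j$ ($j=0,1,2$) is an integer. At generic points define
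$$N_\alpha(x)=\lceil x-\alpha_1\rceil+\lceil x-\alpha_2\rceil-\lfloor x\rfloor,\qquad\Phi(x,y,z)=N_\alpha(x)+N_\beta(y)+N_\gamma(z).$$
Thus $N_\alpha$ jumps by $+1$ at the angle of each positive basis vector and by $-1$ at the angle of the negative one. Also $N_\alpha(x+1)=N_\alpha(x)+1$. Let $P_r$ be the plane $x+y+z=r$.

Given a realization of $(\tau,r)$ and a point of $P_r$, put
$$a=e(-x)A-1,\qquad b=e(-y)B-1,\qquad c=e(-z)C-1.$$
Then $(1+a)(1+b)(1+c)=1$. Hence $a+b+ab=c^*$, where $*$ denotes the adjoint for $\langle\,,\rangle$. At generic points define
$$K=i(1+2a^{-1})+i(1+2b^{-1})=2i\,a^{-1}c^*b^{-1}.\tag{2}$$
The first summand acts on the $j$-th vector of an orthogonal eigenbasis of $A$ by the real number $\cot\pi(\alpha_j-x)$. The second acts similarly for $B$. So $K$ is self-adjoint, and by (2) it is invertible. Let $\nu\in\{0,1,2,3\}$ be the *index*, or number of negative squares, of the Hermitian form $\langle K\,\cdot,\cdot\rangle$.

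**Lemma 4 (index formula).** *After adding a suitable integer to $r$, we have*
$$\nu=\Phi-2\quad\text{at all generic points of }P_r.\tag{3}$$
*For this $r$, the integer $h=3r-S$ is odd.*

*Proof.* The nongeneric points of $P_r$ form three families of parallel lines. Off these lines, $\nu$ and $\Phi$ are locally constant.

Cross a line $x\equiv\alpha_j$ with $x$ increasing, at a point that lies on no other line. Let $U$ be the corresponding eigenspace of $A$, of signature $(p,q)$. Our form is the sum of $\cot\pi(\alpha_j-x)\,\langle\,,\rangle_U$ and a form that is continuous at the crossing. By (2), its determinant has a pole of order exactly $\dim U$. Its restriction to $U^\perp$ is therefore nondegenerate at the crossing. The Schur complement of that block is $\cot\pi(\alpha_j-x)\,\langle\,,\rangle_U+O(1)$. The cotangent jumps from $+\infty$ to $-\infty$, so $\nu$ jumps by $p-q$. So does $\Phi$.

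The index is unchanged by cyclic permutation of the data. Indeed, the permuted operator $K'=2i\,b^{-1}a^*c^{-1}$ satisfies $c^*K'c=aKa^*$. So the same argument covers the other two families of lines, and $\nu-\Phi$ is constant on $P_r$. Adding $1$ to both $r$ and $x$ preserves $\nu$ and increases $\Phi$ by $1$. This gives (3).

For the parity, put $s_\alpha=\prod_{j=0}^2\sin\pi(\alpha_j-x)$, which has sign $(-1)^{N_\alpha(x)+1}$. Define $s_\beta$ and $s_\gamma$ likewise. From (2) and $e(t)-1=2i\,e(t/2)\sin\pi t$ we get
$$-\det K=(-1)^h\frac{s_\gamma}{s_\alpha s_\beta}.$$
The left side is the Gram determinant of our form, so it has sign $(-1)^\nu$. Thus $\nu\equiv h+\Phi+1\pmod2$, and $h$ is odd by (3). ∎

Since $0\le\nu\le3$, formula (3) forces $2\le\Phi\le5$ on $P_r$. The next lemma translates this condition.

**Lemma 5.** *Let $\tau\in T_+^3$ and let $r$ be any real number. Then $2\le\Phi\le5$ at all generic points of $P_r$ if and only if (I), (II) or (III) holds. In these cases $3r-S$ lies in $(0,2)$, $(0,6)$ and $(4,6)$, respectively.*

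*Proof.* Put $M=\max(\sigma_{122},\sigma_{212},\sigma_{221})$ and $M'=\min(\sigma_{211},\sigma_{121},\sigma_{112})$. Up to discrete sets, which do not affect the sums below,
$$\{N_\alpha\le0\}=(-\infty,\alpha_1-1)\cup(0,\alpha_2),\qquad\{N_\alpha\ge1\}=(\alpha_1-1,0)\cup(\alpha_2,\infty).$$
Translating the coordinates by integers, we see that $\Phi\le1$ somewhere on $P_r$ if and only if
$$r-1\in\{N_\alpha\le0\}+\{N_\beta\le0\}+\{N_\gamma\le0\}=(-\infty,M-1)\cup(0,\sigma_{222}).$$
Likewise, $\Phi\ge6$ somewhere on $P_r$ if and only if
$$r-3\in\{N_\alpha\ge1\}+\{N_\beta\ge1\}+\{N_\gamma\ge1\}=(\sigma_{111}-3,0)\cup(M'-2,\infty).$$
So the condition $2\le\Phi\le5$ says that
$$M\le r\le M'+1\quad\text{and}\quad r\notin(1,1+\sigma_{222})\cup(\sigma_{111},3).$$
Note that $M<1+\sigma_{222}$ and $\sigma_{111}<M'+1$. The condition is therefore (I) when $r\le1$, (II) when $1<r<3$, and (III) when $r\ge3$.

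Adding inequalities in the three cases gives, respectively,
$$S+\sigma_{222}\le3r\le2+\sigma_{111},\qquad3+3\sigma_{222}\le3r\le3\sigma_{111},\qquad7+\sigma_{222}\le3r\le3+S+\sigma_{111}.$$
The bounds on $3r-S$ follow, because $S=\sigma_{111}+\sigma_{222}$ and $0<\sigma_{222}\le\sigma_{111}<3$. ∎

Now take a realization of $(\tau,r_h)$ with $h\in\{1,3,5\}$, and let $r\in r_h+\mathbb Z$ be given by Lemma 4. By Lemma 5, one of (I)–(III) holds, and the odd integer $3r-S$ lies in $\{1,3,5\}$. It is congruent to $h$ modulo $3$, so it equals $h$, and $r=r_h$.

This proves necessity and the last sentence of Theorem B. It also shows that **(3) holds with $r=r_h$.**

## 4. Theorem B: sufficiency

Let $Q\subset T_+^3$ be one of the five polytopes, with its value of $h$. It is a union of faces, by (1) with $d=1$. Call the open faces *chambers*. By Theorem A, a chamber that meets $X_h$ is contained in $X_h$. We find one such chamber in $Q$, and then show that we can cross every wall inside $Q$.

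Both steps use the following deformation. Take a realization of $(\tau,r_h)$ in which $A,B,C$ have simple spectra. Replace $A$ by $gAg^{-1}$, with $g\in\mathrm U(2,1)$ near $1$. The eigenvectors of $gAg^{-1}B$ are near those of $AB$. They remain non-null and keep their signs, so the eigenvalues keep modulus $1$. Let $e(r')$, with $r'$ near $r_h$, be the eigenvalue of the negative eigenvector. Then
$$gAg^{-1},\qquad B,\qquad e(r')(gAg^{-1}B)^{-1}$$
is a realization of $(\tau_g,r')$ for some $\tau_g$ near $\tau$. By continuity the integer $3r'-S(\tau_g)$ equals $h$, so $\tau_g\in X_h$.

### Step 1. Some chamber of $Q$ lies in $X_h$

On $\mathbb C^{1,1}$ let
$$A=\operatorname{diag}(1,e(\tfrac16)),\qquad B=fAf^{-1},\qquad f=\begin{pmatrix}\cosh s&\sinh s\\ \sinh s&\cosh s\end{pmatrix}.$$
The matrix $e(-\frac16)AB$ has determinant $1$ and trace $1-\sinh^2s$. Increase $s$ from $0$ until this trace is $-\sqrt3$. The eigenvalue of its negative eigenvector moves from $e(-\frac16)$ to $e(-\frac5{12})$. Then $C=e(\frac34)(AB)^{-1}$ is conjugate to $A$ in $\mathrm U(1,1)$.

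For $h\in\{1,3,5\}$, add a positive line on which $A,B,C$ all act by $e(\frac{2h+1}{12})$. We obtain realizations with simple spectra and
$$\alpha=\beta=\gamma=\left(\tfrac{2h+1}{12},\tfrac16\right),\qquad r_h=\tfrac{2h+1}4.$$
Complex conjugation replaces $(h,r_h)$ by $(6-h,4-r_h)$. So we have realizations with simple spectra for
$$(h,r_h)=(1,\tfrac34),\ (1,\tfrac54),\ (3,\tfrac74),\ (5,\tfrac{11}4),\ (5,\tfrac{13}4).$$
Cases (I), (II), (III) require $r\le1$, $1<r<3$, $r\ge3$, respectively. By necessity, each of the five polytopes thus contains one of these five points, together with all nearby points of $X_h$.

Each of $A$ and $B$ has finitely many invariant subspaces. The elements $g$ that carry one given nonzero proper subspace to another form a nowhere dense set. So the pair $gAg^{-1},B$ is irreducible for some $g$ arbitrarily near $1$. By Lemma 2, $X_h$ contains a neighbourhood of $\tau_g$. It therefore contains a chamber of $Q$.

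### Step 2. Crossing a wall

*Claim. If $\tau\in X_h$ is interior to $Q$ and lies on exactly one wall, then both adjacent chambers meet $X_h$.*

Take a split realization of $(\tau,r)$, where $r=r_h$. Its spectra are simple, because $\tau$ is interior to $Q$. If it is irreducible, Lemma 2 proves the claim.

Otherwise there is an invariant orthogonal splitting $V=\mathbb Cv\oplus W$ with $\langle v,v\rangle=\varepsilon=\pm1$. Let $\alpha_j,\beta_k,\gamma_l$ be the angles on $v$. Then $r_h-\sigma_{jkl}$ is an integer at $\tau$, so the wall through $\tau$ is a level set of this function. We must move its value in both directions within $X_h$.

Choose $\xi=(x,y,z)\in P_r$ congruent to $(\alpha_j,\beta_k,\gamma_l)$ modulo $\mathbb Z^3$. At $\xi$ the operators $a,b,c$ kill $v$ and are invertible on $W$. So (2) defines an invertible self-adjoint operator $K_W$ on $W$, at $\xi$ and near it. Its index $\nu_W$ is constant near $\xi$.

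**The form $\langle K_W\,\cdot,\cdot\rangle$ is indefinite.** Each summand of $\Phi$ jumps by $\varepsilon$ at $\xi$. So $\Phi$ takes four consecutive values on the eight octants near $\xi$. The inequalities defining $Q$ are strict at $\tau$, so by Lemma 5 we have $2\le\Phi\le5$ on every plane $P_{r'}$ with $r'$ near $r$. The four values are therefore $2,3,4,5$.

The extreme values occur only on the octants $(+,+,+)$ and $(-,-,-)$, which $P_r$ misses. By (3), $\nu\in\{1,2\}$ at the generic points of $P_r$ near $\xi$. At $\xi+(\delta,\delta,-2\delta)$ we have $Kv=-2\cot(\pi\delta)\,v$. So $\nu$ takes both values $\nu_W$ and $\nu_W+1$ as $\delta$ changes sign. Hence $\nu_W=1$.

**The same form governs the deformation.** Evaluate $a,b,c,K_W$ at $\xi$. For $w\in W$, define a traceless skew-adjoint operator $Z$ by
$$Zv=w,\qquad Zu=-\varepsilon\langle u,w\rangle v\quad(u\in W).$$
Put $g=\exp(sZ)$ and
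$$D_s=e(-x-y)\,gAg^{-1}B-1=(ga-b^*g)\,g^{-1}(1+b).$$
In particular $D_0=(a-b^*)(1+b)=c^*$. With respect to $\mathbb Cv\oplus W$,
$$ga-b^*g=\begin{pmatrix}0&-\varepsilon s\langle a\,\cdot,w\rangle+O(s^2)\\-s\,b^*w+O(s^2)&a-b^*+O(s)\end{pmatrix}.$$
On $W$ we have $(b^*)^{-1}=-1-b^{-1}$, and therefore
$$a(a-b^*)^{-1}b^*=\big((b^*)^{-1}-a^{-1}\big)^{-1}=-2iK_W^{-1}.$$
The block determinant formula now gives
$$\det D_s=2i\varepsilon s^2\langle K_W^{-1}w,w\rangle\det(c^*|_W)+O(s^3).$$
Two eigenvalues of $D_s$ tend to those of $c^*|_W$. By the definition of $\tau_g$, the third is $e\big((r_h-\sigma_{jkl})(\tau_g)\big)-1$. Thus
$$e\big((r_h-\sigma_{jkl})(\tau_g)\big)=1+2i\varepsilon s^2\langle K_W^{-1}w,w\rangle+o(s^2).$$
Since $K_W$ is indefinite, $\langle K_W^{-1}w,w\rangle$ takes both signs. So $\tau_g\in X_h$ can be placed on either side of the wall. This proves the claim.

### Conclusion

The interior of $Q$ is convex. Any two of its chambers can therefore be joined inside it by a path that crosses the walls one at a time. Start from the chamber of Step 1. Each successive crossing point lies in $X_h$ by Lemma 3, and then the next chamber lies in $X_h$ by Step 2 and Theorem A.

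Hence all chambers of $Q$ lie in $X_h$. Their union is dense in $Q$, and no angle vanishes on $Q$. Lemma 3 gives $Q\subset X_h$, which completes the proof of Theorem B. ∎

## Appendix. Zero angles for $n=2$

This complement is not used above. It is the rank-one computation familiar from hypergeometric groups [BH].

After a cyclic permutation, assume $\alpha_2=0$. If also $\alpha_1=0$, then $\tau\in X$ exactly when $E(\gamma)$ is conjugate to $E(\beta)^{-1}$.

Suppose instead that $\lambda=e(\alpha_1)\ne1$, and let $3r-S\in\mathbb Z$. List the eigenvalues of $E(\beta)$ and those of $e(r)E(\gamma)^{-1}$, each with the sign of its basis vector. Cancel the entries common to the two lists, in pairs. This leaves lists $(p_j,\varepsilon_j)$ and $(q_j,\varepsilon'_j)$, for $1\le j\le d$. Put $R(t)=\prod_j(t-q_j)/(t-p_j)$, so that $R(0)=\lambda$.

**Proposition.** *The pair $(\tau,r)$ has a realization if and only if the $2d$ numbers $p_j,q_j$ are distinct and, for all $j$,*
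$$\varepsilon_j\frac{\operatorname{Res}_{p_j}R}{(1-\lambda)p_j}>0,\qquad\varepsilon'_j\frac{\operatorname{Res}_{q_j}(1/R)}{(1-\bar\lambda)q_j}>0.$$

*Proof.* The conjugates of $E(\alpha)$ are the maps $A=1+(\lambda-1)\langle\cdot,w\rangle w$ with $\langle w,w\rangle=1$. Let $w_p$ be the component of $w$ in the $p$-eigenspace of $B$. The determinant formula for a rank-one perturbation gives
$$\frac{\det(t-AB)}{\det(t-B)}=1+(1-\lambda)\sum_p\frac{p\,\langle w_p,w_p\rangle}{t-p}.\tag{4}$$
There is a mirror formula in which $(B,AB,\lambda)$ is replaced by $(AB,B,\bar\lambda)$.

In a split realization, $w$ lies in one irreducible summand $W$, and $AB=B$ on $W^\perp$. No eigenvector of $B$ or $AB$ in $W$ is orthogonal to $w$, since it would span a proper invariant subspace of $W$. So both spectra on $W$ are simple, and each eigenvalue of $B|_W$ is a pole of (4). The two spectra on $W$ are thus disjoint and form the reduced lists. Formula (4) and its mirror give the inequalities.

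Conversely, take $B=E(\beta)$. By the first inequalities, we can choose $w$ in the span of the uncancelled basis vectors so that the right side of (4) is the partial fraction expansion of $R$. Setting $t=0$ gives $\langle w,w\rangle=1$. On this span $AB$ has the eigenvalues $q_j$. Their signs are $\varepsilon'_j$, by the mirror formula and the second inequalities. On the orthogonal complement $AB=B$. So $AB$ is conjugate to $e(r)E(\gamma)^{-1}$. ∎

## References

- [At] M. Atiyah, *The logarithm of the Dedekind η-function*, Math. Ann. 278 (1987).
- [BH] F. Beukers and G. Heckman, *Monodromy for the hypergeometric function ${}_nF_{n-1}$*, Invent. Math. 95 (1989).
- [FW1] E. Falbel and R. Wentworth, *Eigenvalues of products of unitary matrices and Lagrangian involutions*, Topology 45 (2006).
- [FW2] E. Falbel and R. Wentworth, *On products of isometries of hyperbolic space*, Topology Appl. 156 (2009).
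- [KPW] I. Kim, P. Pansu and X. Wan, *Signature for flat unitary bundles over surfaces with boundary*, arXiv:2202.06436.
- [M] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973).
- [MZ] A. Marc-Zwecker, *Horn's problem in PU(n,1)*, arXiv:2507.17362.
- [N] H. Negami, *A closed signature formula for the Katz–Long–Moody Hermitian form*, arXiv:2609.11793.
- [P] J. Paupert, *Elliptic triangle groups in PU(2,1), Lagrangian triples and momentum maps*, Topology 46 (2007).
- [PW] J. Paupert and P. Will, *Involution and commutator length for complex hyperbolic isometries*, Michigan Math. J. 66 (2017).
- [Se] J.-P. Serre, *Trees*, Springer, 1980, §I.6.
- [W] X. Wan, *Topological components of surface group representations into the unitary group*, arXiv:2609.30603.
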